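\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bW}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sht}{ht}

\title[A short proof of the Fedder type criterion]
{A short proof of the Fedder type criterion for quasi-$F$-splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

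\begin{abstract}
Kawakami, Takamatsu and Yoshikawa expressed the quasi-$F$-split height of a
complete intersection $R/I$ through a recursively defined chain of ideals $I_n$.
We give a short proof of their theorem by showing, by induction on $n$, that
$I_n/I^{[p]}$ is the set of values at $1$ of the $R$-linear maps
$W_n(R/I)/p\to R/I^{[p]}$. The inductive step rests on one identity for sums of
Teichm\"uller lifts. It needs no higher $\Delta$-maps, no delta formula, and no
lift of $R$ or of its Frobenius. The projective and Calabi--Yau cases are
included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A scheme $X$ of characteristic $p>0$ is \emph{$F$-split}, in the sense of Mehta
and Ramanathan \cite{MR}, when Frobenius makes $\sO_X$ a direct summand of
$F_*\sO_X$. For a hypersurface this can be read off from the equation. Fedder
\cite{Fedder} showed that $\{f=0\}\subseteq\mathbb{A}^N$ is $F$-split at the
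origin exactly when $f^{p-1}\notin(x_1^p,\ldots,x_N^p)$.

Yobuko \cite{Yobuko} weakened the condition by bringing in Witt vectors. One
calls $X$ \emph{$n$-quasi-$F$-split} if the projection $W_n\sO_X\to\sO_X$ factors
as
\[
W_n\sO_X\xrightarrow{\ F\ }F_*W_n\sO_X\xrightarrow{\ \phi\ }\sO_X
\]
with $\phi$ linear over $W_n\sO_X$. The least such $n$ is the
\emph{quasi-$F$-split height} $\sht(X)$, and $X$ is \emph{quasi-$F$-split} when
such an $n$ exists. For Calabi--Yau varieties, Yobuko identified $\sht(X)$ with
the Artin--Mazur height.

Kawakami, Takamatsu and Yoshikawa \cite{KTY} extended Fedder's result to a formula
for the height of a complete intersection $R/I$. Their formula involves one
operator $\Delta_1$ and one Frobenius power $I^{[p]}$. Their proof goes through
sequences of operators $\Delta_1,\Delta_2,\ldots$ and of powers
$I^{[p]},I^{[p^2]},\ldots$, and much of it is spent on eliminating the higher
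ones. The purpose of this paper is to give a proof in which they never appear.

\subsection{Fedder type criteria for quasi-$F$-splitting}\label{ss:statements}

Let $R$ be a Noetherian $\F_p$-algebra with a \emph{$p$-basis} $t_1,\ldots,t_d$.
This means that the elements $F_*t^i=F_*(t_1^{i_1}\cdots t_d^{i_d})$, for
$i\in\Lambda:=\{0,\ldots,p-1\}^d$, form an $R$-basis of $F_*R$. This covers both
settings of \cite{KTY}. One is an $F$-finite regular local ring with a chosen
$p$-basis. The other is a polynomial ring over an $F$-finite field $k$, where we
always take the variables together with a $p$-basis of $k$. Put
$v:=(t_1\cdots t_d)^{p-1}$, and let $u\colon F_*R\to R$ be the map that takes the
coefficient of $F_*v$.

A \emph{$p$-monomial} is an element $c^pt^i$ with $c\in R$ and $i\in\Lambda$.
Write each $a\in R$ in some way as a sum $M_1+\cdots+M_r$ of $p$-monomials, and
put
\[
\Delta_1(a):=D(M_1,\ldots,M_r),\qquad
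D:=\frac{(\sum X_l)^p-\sum X_l^p}{p}\in\Z[X_1,\ldots,X_r].
\]
For polynomials over a perfect field one may use the usual decomposition into
monomials. Another choice changes $\Delta_1(a)$ by a $p$-th power
(Lemma \ref{lem:leibniz}), and so does not affect the map $\theta$ below.

Let $f_1,\ldots,f_m$ be a regular sequence in $R$, and put
$I:=(f_1,\ldots,f_m)$ and $f:=f_1\cdots f_m$. Define
\begin{gather*}
\theta\colon\ker(u)\to R,\qquad F_*h\mapsto u(F_*(\Delta_1(f^{p-1})h)),\\
I_1:=(I^{[p]}:I),\qquad I_{n+1}:=\theta(F_*I_n\cap\ker(u))+I_1.
\end{gather*}
For a hypersurface, $I_1=(f^{p-1})$.

\begin{theo}[{\cite[Theorem A, Theorem 4.11 and Section 5]{KTY}}]\label{thm:A}
The following hold.
\begin{enumerate}
\item For every maximal ideal $\m\supseteq I$ of $R$,
\[
\sht((R/I)_\m)=\inf\{n\mid I_n\nsubseteq\m^{[p]}\}.
\]
\item Let $R=k[x_1,\ldots,x_N]$ with $k$ an $F$-finite field and $\deg x_i>0$.
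Let $\m=(x_1,\ldots,x_N)$, and suppose that the $f_j$ are homogeneous. Then the
number in \textup{(1)} equals $\sht(R/I)$. If all $x_i$ have degree one and
$N-m\geq2$, it also equals $\sht(\Proj(R/I))$.
\end{enumerate}
\end{theo}

We also derive the two companion results.

\begin{coro}[{\cite[Corollaries B and 4.17]{KTY}}]\label{cor:B}
The ideals $I_n$ increase, and their union $I_\infty$ is the smallest ideal $J$
with $J\supseteq\theta(F_*J\cap\ker(u))+I_1$. For a maximal ideal
$\m\supseteq I$, the ring $(R/I)_\m$ is quasi-$F$-split exactly when
$I_\infty\nsubseteq\m^{[p]}$.
\end{coro}

\begin{theo}[{\cite[Theorems C and 5.8]{KTY}}]\label{thm:C}
In the graded setting of Theorem \ref{thm:A}\textup{(2)}, suppose that
$\deg f=\mu:=\sum\deg x_i$. Let $\Delta$ be homogeneous of degree $p(p-1)\mu$ and
congruent to $\Delta_1(f^{p-1})$ modulo $p$-th powers. Extend $\theta$ to $F_*R$
by $\theta(F_*h):=u(F_*(\Delta h))$, and put
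$g_n:=f^{p-1}\Delta^{(p^{n-1}-1)/(p-1)}$. Then
\[
\sht(R/I)=\inf\{n\mid\theta^{n-1}(F^{n-1}_*(kf^{p-1}))\nsubseteq\m^{[p]}\}
=\inf\{n\mid g_n\notin\m^{[p^n]}\}.
\]
\end{theo}

The multigraded statements in \cite[Section 5]{KTY} follow by passing to the
total degree.

\subsection{Strategy of the proof of Theorem \ref{thm:A}}

The proof in \cite{KTY} describes all maps $F_*W_n(R)\to R$ and then determines
which of them descend to $A:=R/I$. We work over $A$ from the start, and add one
Witt coordinate at a time. Write $\bW_n(A):=W_n(A)/pW_n(A)$.

\textbf{Step 1.} Sending each $p$-monomial to its Teichm\"uller lift defines a
ring homomorphism $s\colon R\to\bW_n(A)$. Thus $\bW_n(A)$ is an $R$-module.

\textbf{Step 2.} For $a\in I$, the element $s(a)$ lies in the image of $V$. By
computing one $p$-th power in two ways (Lemma \ref{lem:key}), we find that
\[
s(a)=-Vs(\Delta_1(a))
\]
in every length. It follows that $\bW_{n+1}(A)$ is the quotient of
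$R\oplus F_*\bW_n(A)$ by $m+1$ explicit relations. This step takes the place of
the splittings $\sigma_n$, the maps $\Delta_2,\Delta_3,\ldots$ and the delta
formula of \cite[Section 3]{KTY}.

\textbf{Step 3.} We apply $\Hom_R(-,R/I^{[p]})$ to this presentation. The
relations turn into the recursion that defines $I_{n+1}$, so the elimination in
\cite[Lemmas 4.9 and 4.10]{KTY} is not needed. The outcome is the following
description of the ideals themselves, from which Theorem \ref{thm:A} follows.

\begin{theo}\label{thm:D}
For every $n\geq1$,
\[
I_n/I^{[p]}=\{\lambda(1)\mid\lambda\in\Hom_R(\bW_n(R/I),R/I^{[p]})\}.
\]
Consequently, $R/I$ is $n$-quasi-$F$-split if and only if $u(F_*I_n)=R$.
\end{theo}

\subsection{Related work}
\begin{itemize}
\item Several ingredients come from \cite{KTY}, and we reprove them here. They are
the use of $p$-monomials and the additivity behind $s$ \cite[Lemma 3.6]{KTY}, the
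Leibniz rule \cite[Proposition 3.8]{KTY}, and two devices from the proof of
\cite[Lemma 4.9]{KTY}: expanding $\Delta_1(f_jf^{p-1})$, and correcting $h$ by
$u(F_*h)^pv$. The two lemmas of Subsection \ref{ss:colon} are those behind
Fedder's original criterion \cite{Fedder}.

\item Yoshikawa proved a version of the criterion in mixed characteristic
\cite[Section 4.3 and Appendix C]{YosA}. For a ring with a Frobenius lift $\phi$,
he uses the classical section $s_\phi$ (see \cite[0.1.3]{Illusie}) to decompose
$W_n$ and to obtain the delta formula \cite[Theorems 3.6 and 3.7]{YosA}. Our $s$
is the analogue of $s_\phi$ modulo $p$. He also gave a criterion for
quasi-$F^e$-splitting of hypersurfaces, using dualizing modules of Witt rings and
traces of ghost maps \cite{YosB}.

\item The closest predecessor of Step 2 is \cite[Proposition 3.4]{YosC}. It
presents $\bW_n$ of a hypersurface in a $\delta$-ring by relations of the same
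shape as ours, and is deduced there from the decomposition and the delta formula
just mentioned. What we add is a direct proof of the relations, which needs
neither result, and the induction of Theorem \ref{thm:D}.

\item The description of quasi-$F$-splitting by $\bW_n$ is found in
\cite[Appendix A]{AZ}. The comparison of a projective scheme with its cone
(Proposition \ref{prop:cone}) follows \cite[Section 7]{KTTWYY} and
\cite[Section 3]{KTY2}; we include the argument for completeness.
\end{itemize}

\subsection{Notation and terminologies}
\begin{itemize}
\item For an $R$-module $M$, the $R$-module $F_*M$ consists of the symbols $F_*x$
with $x\in M$, and $aF_*x=F_*(a^px)$.
\item $R^p$ is the subring of $p$-th powers, and $J^{[p^e]}$ is the ideal generated
by the $p^e$-th powers of the elements of an ideal $J$. Since
$F_*J^{[p]}=J\cdot F_*R$, we have $u(F_*J^{[p]})=J$. The induced map
$F_*(R/J^{[p]})\to R/J$ is again written $u$.
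\item We set $\inf\emptyset:=\infty$, and $\sht(X):=\infty$ if $X$ is not
quasi-$F$-split.
\end{itemize}

\section{Preliminaries}

\subsection{The ring of Witt vectors}

Let $A$ be an $\F_p$-algebra. We use the following standard facts
(\cite[II, \S6]{Serre}, \cite[0.1]{Illusie}). The Teichm\"uller map
$a\mapsto[a]$ is multiplicative. The Frobenius $F$ is a ring endomorphism of
$W(A)$ with $F[a]=[a^p]$. The shift $V$ is additive and injective, and its image
is the kernel of the projection $W(A)\to A$, $\alpha\mapsto\alpha_0$. Finally,
\begin{equation}\label{eq:FV}
FV=VF=p,\qquad\alpha\cdot V\beta=V(F\alpha\cdot\beta),\qquad
V\alpha\cdot V\beta=pV(\alpha\beta).
\end{equation}
Writing $\alpha=[\alpha_0]+V\alpha'$, we get from \eqref{eq:FV} that
\begin{equation}\label{eq:frob}
\alpha^p\equiv[\alpha_0^p]\equiv F\alpha\pmod{pW(A)}.
\end{equation}
Taking $\alpha=[a]+[b]$ shows that $a\mapsto[a^p]$ is additive modulo $p$. We put
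\[
\bW_n(A):=W_n(A)/pW_n(A)=W(A)/(pW(A)+V^nW(A)).
\]

\subsection{Quasi-$F$-splitting}

By \eqref{eq:frob}, the action of $W_n(A)$ on $Q_{A,n}:=F_*\bW_n(A)$ factors
through $A$, with $a\cdot F_*\beta=F_*([a^p]\beta)$. In the same way,
$Q_{X,n}:=F_*(W_n\sO_X/p)$ is an $\sO_X$-module for any $\F_p$-scheme $X$.

\begin{lem}\label{lem:Q}
An $\F_p$-scheme $X$ is $n$-quasi-$F$-split if and only if some $\sO_X$-linear map
$Q_{X,n}\to\sO_X$ sends $F_*1$ to $1$. The same holds for a ring $A$ and
$Q_{A,n}$.
\end{lem}

\begin{proof}
A $W_n\sO_X$-linear map $\phi\colon F_*W_n\sO_X\to\sO_X$ kills the multiples of
$p$, so it is the same as an $\sO_X$-linear map on $Q_{X,n}$. By linearity,
$\phi\circ F$ is the projection exactly when $\phi(F_*1)=1$.
\end{proof}

\subsection{Duality and colon ideals}\label{ss:colon}

We use the notation of Subsection \ref{ss:statements}.

\begin{lem}\label{lem:duality}
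For an ideal $J\subseteq R$ and an $R$-module $M$, the map
\[
\Hom_R(M,R/J^{[p]})\to\Hom_R(F_*M,R/J),\qquad\lambda\mapsto u\circ F_*\lambda,
\]
is bijective. In particular, an ideal $K$ satisfies $u(F_*K)\subseteq J$ if and
only if $K\subseteq J^{[p]}$.
\end{lem}

\begin{proof}
The bases $\{F_*t^i\}$ and $\{F_*(v/t^i)\}$ of $F_*R$ are dual under the pairing
$(F_*a,F_*b)\mapsto u(F_*(ab))$. Hence the pairing induces an $F_*R$-linear
isomorphism $F_*(R/J^{[p]})\cong\Hom_R(F_*R,R/J)$, under which $u$ is evaluation at
$F_*1$. The first assertion is now the adjunction
\[
\Hom_{F_*R}(F_*M,\Hom_R(F_*R,R/J))=\Hom_R(F_*M,R/J).
\]
For the second, take for $\lambda$ the natural map $K\to R/J^{[p]}$.
\end{proof}

\begin{lem}\label{lem:colon}
Multiplication by $f^{p-1}$ is an isomorphism from $R/I$ onto the annihilator
$(I^{[p]}:I)/I^{[p]}$ of $I$ in $R/I^{[p]}$.
\end{lem}

\begin{proof}
We may localize at a prime containing $I$. Then the sequence $f_1,\ldots,f_m$
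stays regular when its terms are permuted or raised to powers
\cite[\S16]{Matsumura}. Put $E_j:=R/(f_1^p,\ldots,f_j^p,f_{j+1},\ldots,f_m)$. As
$f_j$ is a non-zero-divisor modulo the other $m-1$ generators, multiplication by
$f_j^{p-1}$ identifies $E_{j-1}$ with $(0:_{E_j}f_j)$. It therefore identifies
$(0:_{E_{j-1}}I)$ with $(0:_{E_j}I)$. Compose these maps for $j=1,\ldots,m$.
\end{proof}

\section{Structure of $\bW_n(R/I)$}

In this section we carry out Steps 1 and 2.

\begin{conv}
The ring $R$ is as in Subsection \ref{ss:statements}, $I=(f_1,\ldots,f_m)$ is any
ideal, and $A:=R/I$. For $a\in R$, we write $[a]$ for the Teichm\"uller lift of
the image of $a$ in $A$.
\end{conv}

\subsection{The $R$-algebra structure}

\begin{lem}\label{lem:s}
There is a ring homomorphism $s\colon R\to W(A)/pW(A)$ that lifts $R\to A$ and
satisfies $s(M)=[M]$ for every $p$-monomial $M$.
\end{lem}

\begin{proof}
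Put $s(\sum_{i\in\Lambda}c_i^pt^i):=\sum_{i\in\Lambda}[c_i^p][t^i]$. This map lifts
$R\to A$, and it is additive because $c\mapsto[c^p]$ is. The $p$-monomials contain
$1$, are closed under products and generate $R$ additively. On them $s$ is the
Teichm\"uller map, so $s$ is a ring homomorphism.
\end{proof}

We regard each $\bW_n(A)$ as an $R$-module through $s$. Since $s(a^p)=[a^p]$, the
$R$-module $F_*\bW_n(A)$ is the module $Q_{A,n}$ defined above. In particular, it
is annihilated by $I$.

\begin{lem}\label{lem:leibniz}
Modulo $R^p$, the element $\Delta_1(a)$ does not depend on the decomposition of
$a$, and
\[
\Delta_1(ab)\equiv a^p\Delta_1(b)+b^p\Delta_1(a),\qquad\Delta_1(a^p)\equiv0.
\]
\end{lem}

\begin{proof}
Take $I=0$. The addition law of $W_2(R)$ gives $[a]=s(a)+V\Delta_1(a)$ in
$\bW_2(R)$, and $V\colon R\to\bW_2(R)$ has kernel $R^p$ because $p=VF$. This gives
the independence, and also $\Delta_1(a^p)\equiv0$. Multiplying the equations for
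$a$ and $b$, and using \eqref{eq:FV}, gives
$[ab]=s(ab)+V(a^p\Delta_1(b)+b^p\Delta_1(a))$.
\end{proof}

\subsection{Generators and relations}

\begin{lem}\label{lem:key}
If $a_1+\cdots+a_r=0$ in an $\F_p$-algebra $B$, then
\[
[a_1]+\cdots+[a_r]\equiv-V\bigl(D([a_1],\ldots,[a_r])\bigr)\pmod{pW(B)}.
\]
\end{lem}

\begin{proof}
By functoriality we may take $B=\F_p[X_1,\ldots,X_r]/(\sum X_l)$ and $a_l=X_l$.
This ring is reduced, so $p=VF$ is injective on $W(B)$. Write $\sum[a_l]=V\beta$,
and put $\gamma:=D([a_1],\ldots,[a_r])$. By the definition of $D$,
\[
(V\beta)^p=\sum[a_l]^p+p\gamma=FV\beta+p\gamma=p(\beta+\gamma).
\]
By \eqref{eq:FV}, we also have $(V\beta)^p=p^{p-1}V(\beta^p)$. Hence
$\beta+\gamma=p^{p-2}V(\beta^p)$. This is divisible by $p$, even when $p=2$,
because \eqref{eq:frob} gives $V(\beta^p)\equiv VF\beta=p\beta$ modulo $p$. So
$V\beta\equiv-V\gamma$ modulo $p$.
\end{proof}

\begin{rmk}
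In the language of $\delta$-rings \cite[Section 2]{BS}, we have applied the
well-known formula $\delta(V\beta)=\beta-p^{p-2}V(\beta^p)$ to a sum of
Teichm\"uller lifts.
\end{rmk}

\begin{prop}\label{prop:presentation}
For $n\geq1$, the map
\[
R\oplus F_*\bW_n(A)\to\bW_{n+1}(A),\qquad(a,F_*\beta)\mapsto s(a)+V\beta,
\]
is $R$-linear and surjective. Its kernel is generated by the elements
\[
(0,F_*1)\qquad\text{and}\qquad(f_j,F_*s(\Delta_1(f_j)))\quad(1\leq j\leq m).
\]
\end{prop}

\begin{proof}
The map is linear because $s(a)V\beta=V([a^p]\beta)$ by \eqref{eq:FV} and
\eqref{eq:frob}. It is surjective because $s$ lifts $R\to A$ and the image of $V$
is the kernel of $\bW_{n+1}(A)\to A$.

The listed elements lie in the kernel. Indeed, $V1=p=0$. If $f_j=\sum M_l$ is the
decomposition that defines $\Delta_1(f_j)$, then $\sum M_l=0$ in $A$, and
Lemmas \ref{lem:s} and \ref{lem:key} give
\[
s(f_j)=\sum[M_l]=-V\bigl(D(s(M_1),\ldots,s(M_r))\bigr)=-Vs(\Delta_1(f_j)).
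\]

Conversely, suppose that $s(a)+V\beta=0$. Projecting to $A$ shows that $a\in I$.
After subtracting a combination of the listed elements, we may assume $a=0$. Lift
$\beta$ to $W(A)$. Then $V\beta=p\gamma+V^{n+1}\gamma'=V(F\gamma+V^n\gamma')$ for
some $\gamma,\gamma'\in W(A)$. Since $V$ is injective on $W(A)$, we get
$\beta=F\gamma=[\gamma_0^p]$ in $\bW_n(A)$. Thus $F_*\beta$ is a multiple of
$F_*1$.
\end{proof}

\section{Fedder type criteria for quasi-$F$-splitting}

From now on $f_1,\ldots,f_m$ is a regular sequence, and $A=R/I$. We first relate
the elements $\Delta_1(f_j)$ to $\theta$.

\begin{lem}\label{lem:theta}
If $h\in R$ satisfies $u(F_*h)=0$, then for every $j$,
\[
f^{p-1}u(F_*(\Delta_1(f_j)h))\equiv-f_j\,\theta(F_*h)\pmod{I^{[p]}}.
\]
\end{lem}

\begin{proof}
Write $f_jf^{p-1}=f_j^pc$ with $c\in R$. Applying Lemma \ref{lem:leibniz} to both
sides gives
\[
f^{p(p-1)}\Delta_1(f_j)+f_j^p\Delta_1(f^{p-1})\equiv f_j^{p^2}\Delta_1(c)
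\pmod{R^p}.
\]
Multiply by $h$ and apply $u\circ F_*$. This kills $R^ph$, and it takes the
right-hand side into $f_j^pR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $E:=R/I^{[p]}$. Let $J_n\supseteq I^{[p]}$ be the ideal of all $g\in R$ whose
class in $E$ is $\lambda(1)$ for some $\lambda\in\Hom_R(\bW_n(A),E)$. Since
$\bW_1(A)=R/I$, we have $J_1=(I^{[p]}:I)=I_1$. We show that the $J_n$ obey the same
recursion as the $I_n$.

By Proposition \ref{prop:presentation}, an element $g$ lies in $J_{n+1}$ if and
only if there is an $R$-linear map $\eta\colon F_*\bW_n(A)\to E$ such that
\[
\eta(F_*1)=0\qquad\text{and}\qquad
f_jg+\eta(F_*s(\Delta_1(f_j)))=0\ \text{ in $E$ for all $j$}.
\]
The module $F_*\bW_n(A)$ is annihilated by $I$. So by Lemmas \ref{lem:colon} and
\ref{lem:duality}, the $R$-linear maps $\eta\colon F_*\bW_n(A)\to E$ are exactly
the composites
\[
F_*\bW_n(A)\xrightarrow{\ F_*\lambda\ }F_*E\xrightarrow{\ u\ }A
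\xrightarrow{\ f^{p-1}\ }E,\qquad\lambda\in\Hom_R(\bW_n(A),E),
\]
and the last arrow is injective. If $h\in R$ represents $\lambda(1)$, then
$\eta(F_*s(b))=f^{p-1}u(F_*(bh))$ for all $b\in R$. Therefore $g\in J_{n+1}$ if and
only if there is $h\in J_n$ such that
\begin{equation}\label{eq:step}
u(F_*h)\in I\qquad\text{and}\qquad
f_jg+f^{p-1}u(F_*(\Delta_1(f_j)h))\in I^{[p]}\ \text{ for all $j$}.
\end{equation}
These conditions depend only on $h$ modulo $I^{[p]}$. Replacing $h$ by
$h-u(F_*h)^pv$, we may therefore strengthen the first one to $u(F_*h)=0$. By
Lemma \ref{lem:theta}, the second then says that
$f_j(g-\theta(F_*h))\in I^{[p]}$ for all $j$, that is, $g-\theta(F_*h)\in I_1$.
Thus
\[
J_{n+1}=\theta(F_*J_n\cap\ker(u))+I_1,
\]
and $J_n=I_n$ for all $n$.

By Lemma \ref{lem:duality} again, the linear maps $Q_{A,n}\to A$ are the maps
$u\circ F_*\lambda$. Their values at $F_*1$ form the ideal $u(F_*I_n)/I$. The last
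assertion now follows from Lemma \ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(1)}]
We have $F_*(R_\m)=(F_*R)_\m$. So $t_1,\ldots,t_d$ is a $p$-basis of $R_\m$, and
the formation of $u$, $\theta$ and $I_n$ commutes with localization at $\m$. By
Theorem \ref{thm:D} for $R_\m$, the ring $A_\m$ is $n$-quasi-$F$-split if and only
if $u(F_*I_n)\nsubseteq\m$. By Lemma \ref{lem:duality}, this means
$I_n\nsubseteq\m^{[p]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The operator $T(J):=\theta(F_*J\cap\ker(u))+I_1$ preserves inclusions, and
$I_n=T^n(0)$. Hence the $I_n$ increase, and they lie in every ideal $J$ with
$T(J)\subseteq J$. As $R$ is Noetherian, $I_\infty=I_n$ for large $n$, so
$T(I_\infty)=I_\infty$. The rest is Theorem \ref{thm:A}(1).
\end{proof}

\section{Fedder type criteria in the graded case}

\begin{conv}
In this section $R=k[x_1,\ldots,x_N]$ with $\deg x_i>0$, the $f_j$ are homogeneous,
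and $\m=(x_1,\ldots,x_N)$. We put $w:=\deg v=(p-1)\sum\deg x_i$. For a
$\Z$-graded ring $B$, we set $B_e:=0$ when $e\notin\Z$.
\end{conv}

\subsection{Projective complete intersections}

\begin{prop}\label{prop:cone}
Suppose that all $x_i$ have degree one and that $N-m\geq2$. Then $A=R/I$ and
$X:=\Proj A$ have the same height.
\end{prop}

\begin{proof}
For a $\Z$-graded $\F_p$-algebra $B$ and $e\in\Z[1/p]$, put
\[
W_n(B)_e:=\{(b_0,\ldots,b_{n-1})\mid b_i\in B_{p^ie}\}.
\]
Give the $l$-th Witt coordinate weight $p^l$. Then the $i$-th addition polynomial
is homogeneous of weight $p^i$, and the $i$-th multiplication polynomial is
homogeneous of weight $p^i$ in each of its two arguments. So the $W_n(B)_e$ are
subgroups, and degrees add under multiplication. The exact sequences
\[
0\to B_{p^ne}\xrightarrow{\ V^n\ }W_{n+1}(B)_e\to W_n(B)_e\to0
\]
show by induction that $W_n(B)=\bigoplus_eW_n(B)_e$. Thus $\bW_n(B)$ is a graded
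ring whose part of degree zero is $\bW_n(B_0)$.

Put $Q:=\bigoplus_{e\in\Z}F_*(\bW_n(A)_{pe})$. This is a $\Z$-graded $A$-module,
and it is a direct summand of $Q_{A,n}$ containing $F_*1$. Let $x\in A$ be
homogeneous of positive degree. The formula
$[x](b_0,b_1,\ldots)=(xb_0,x^pb_1,\ldots)$ shows that inverting $[x]$ in $W_n(A)$
gives the graded ring $W_n(A[1/x])$. Hence $Q[1/x]_0=F_*\bW_n(A[1/x]_0)$, and the
sheaf associated with $Q$ is $Q_{X,n}$.

We now apply Lemma \ref{lem:Q}. If a linear map $Q_{A,n}\to A$ sends $F_*1$ to $1$,
so does the degree zero component of its restriction to $Q$. This component
induces the required map $Q_{X,n}\to\sO_X$. Conversely, a map $Q_{X,n}\to\sO_X$
sending $F_*1$ to $1$ gives
\[
Q_{A,n}\to Q\to\bigoplus_{e\in\Z}H^0(X,Q_{X,n}(e))
\to\bigoplus_{e\in\Z}H^0(X,\sO_X(e))=A,
\]
which also sends $F_*1$ to $1$. The last equality holds because $A$ has depth
$N-m\geq2$ at $\m$.
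\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(2)}]
We have $u(F_*R_{w+e})\subseteq R_{e/p}$ for all $e$, so $\ker(u)$ is graded.
Decomposing $f^{p-1}$ into homogeneous $p$-monomials of its own degree makes
$\Delta_1(f^{p-1})$ homogeneous. By induction, the ideals $I_n$ and $u(F_*I_n)$ are
homogeneous. So $u(F_*I_n)=R$ if and only if $u(F_*I_n)\nsubseteq\m$, that is,
$I_n\nsubseteq\m^{[p]}$. Theorem \ref{thm:D} now gives the assertion on $R/I$, and
Proposition \ref{prop:cone} gives the one on $\Proj(R/I)$.
\end{proof}

\subsection{The Calabi--Yau case}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $f^{p-1}$ has degree $w$ and $\Delta$ has degree $pw$. Hence
$\theta(F_*R_{w+e})\subseteq R_{w+e/p}$, and for $e\in\Z$,
\begin{equation}\label{eq:graded}
(I_{n+1})_{w+e}=\theta\bigl(F_*(I_n)_{w+pe}\cap\ker(u)\bigr)+(I_1)_{w+e}.
\end{equation}
Lemma \ref{lem:colon} gives $I_1=f^{p-1}R+I^{[p]}$. Since $u(F_*I^{[p]})=I$ and
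$f^{p-1}I\subseteq I^{[p]}$, Lemma \ref{lem:theta} gives
\begin{equation}\label{eq:absorb}
\theta(F_*I^{[p]}\cap\ker(u))\subseteq I_1.
\end{equation}
By \eqref{eq:graded}, \eqref{eq:absorb} and induction, every $I_n$ agrees with
$I^{[p]}$ in degrees less than $w$. Every monomial of degree greater than $w$ lies
in $\m^{[p]}$. So $I_n\subseteq\m^{[p]}$ if and only if
$(I_n)_w\subseteq\m^{[p]}$.

Put $L_n:=\theta^{n-1}(F_*^{n-1}(kf^{p-1}))$. If $I_n\subseteq\m^{[p]}$, then
$u(F_*(I_n)_w)\subseteq\m\cap R_0=0$, so for $e=0$ the intersection with $\ker(u)$
in \eqref{eq:graded} may be dropped. Using \eqref{eq:absorb}, we find by induction
that
\[
(I_n)_w=L_1+\cdots+L_n+(I^{[p]})_w
\qquad\text{as long as }I_1,\ldots,I_{n-1}\subseteq\m^{[p]}.
\]
With Theorem \ref{thm:A}(2), this proves the first equality.

Finally, $L_n=u^{n-1}(F_*^{n-1}(kg_n))$, while $u^{n-1}(F_*^{n-1}(\m g_n))$ lies in
degrees greater than $w$. So $L_n\subseteq\m^{[p]}$ if and only if
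$u^{n-1}(F_*^{n-1}(g_nR))\subseteq\m^{[p]}$. By Lemma \ref{lem:duality}, applied
$n-1$ times, this means $g_n\in\m^{[p^n]}$.
\end{proof}

\begin{thebibliography}{KTT+24}

\bibitem[AZ21]{AZ}
P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties},
J. Reine Angew. Math. \textbf{780} (2021), 139--196.

\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology},
Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[Fed83]{Fedder}
R.~Fedder, \emph{$F$-purity and rational singularity},
Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Ill79]{Illusie}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[KTT+24]{KTTWYY}
T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, and S.~Yoshikawa,
\emph{Quasi-$F$-splittings in birational geometry II},
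Proc. Lond. Math. Soc. (3) \textbf{128} (2024), e12593.

\bibitem[KTY22]{KTY}
T.~Kawakami, T.~Takamatsu, and S.~Yoshikawa,
\emph{Fedder type criteria for quasi-$F$-splitting I}, arXiv:2204.10076.

\bibitem[KTY25]{KTY2}
T.~Kawakami, T.~Takamatsu, and S.~Yoshikawa,
\emph{Fedder type criteria for quasi-$F$-splitting II}, arXiv:2511.17270.

\bibitem[Mat89]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[MR85]{MR}
V.~B.~Mehta and A.~Ramanathan,
\emph{Frobenius splitting and cohomology vanishing for Schubert varieties},
Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[Ser79]{Serre}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67},
Springer, 1979.

\bibitem[Yob19]{Yobuko}
F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in
characteristic $p$}, Math. Z. \textbf{292} (2019), 307--316.

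\bibitem[Yos25a]{YosA}
S.~Yoshikawa, \emph{Computation method for perfectoid purity and perfectoid
BCM-regularity}, arXiv:2502.06108.

\bibitem[Yos25b]{YosB}
S.~Yoshikawa, \emph{Fedder-type criterion for quasi-$F^e$-splitting and
quasi-$F$-regularity}, arXiv:2505.09015.

\bibitem[Yos25c]{YosC}
S.~Yoshikawa, \emph{A criterion for perfectoid purity and the rationality of
thresholds}, arXiv:2510.19319.

\end{thebibliography}

\end{document}
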